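\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Schachermayer's space under renorming: a short proof]
{A short proof of the Kutzarova--Leung theorem on Schachermayer's space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutzarova and Leung proved that Schachermayer's space is $2$-$\beta$ but has
no equivalent $2$-nearly uniformly convex ($2$-NUC) norm, and that a variant
of it is $2$-NUC but has no equivalent $1$-$\beta$ norm. We give a shorter
proof of all four assertions, for the same spaces and the same norms. The two
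convexity properties are derived from one inner product estimate, and the two
obstructions to renorming from one extremal argument.
\end{abstract}

\maketitle

Nearly uniform convexity (NUC) is an asymptotic form of uniform convexity due
to R.\ Huff \cite{H}. Call a sequence $\ep$-separated if any two of its terms
are at distance at least $\ep$. A Banach space is NUC if every $\ep$-separated
sequence in its closed unit ball $B$ has a convex combination of norm at most
$1-\delta$, with $\delta>0$ depending only on $\ep$. The property $(\beta)$ of
S.\ Rolewicz \cite{R} is stronger. The spaces that can be renormed to have
$(\beta)$ are now well understood; see \cite{DKLR} and the references there.

D.\ Kutzarova \cite{K} filled the gap between these properties with two
scales. A space is $k$-$\beta$, $k\geq1$, if to each $\ep>0$ corresponds
$\delta\in(0,1)$ such that, whenever $x\in B$ and $(x_n)\subseteq B$ is
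$\ep$-separated,
\[ \|x+x_{n_1}+\dots+x_{n_k}\|\leq(k+1)(1-\delta) \]
for some $n_1<\dots<n_k$. It is $k$-NUC, $k\geq2$, if the same holds with the
conclusion
\[ \|x_{n_1}+\dots+x_{n_k}\|\leq k(1-\delta). \]
The scales interlace: $k$-$\beta$ implies $(k+1)$-NUC, which implies
$(k+1)$-$\beta$. Their first member, $1$-$\beta$, is $(\beta)$ \cite{K}.
Kutzarova and D.\ H.\ Leung \cite{KL} showed that $1$-$\beta$, $2$-NUC and
$2$-$\beta$ remain distinct up to isomorphism. Their examples are a space $X$
of W.\ Schachermayer \cite{Sch} and a variant $Y$, and their theorem reads as
follows.
\begin{quote}
\emph{The space $X$ is $2$-$\beta$ and admits no equivalent $2$-NUC norm. The
space $Y$ is $2$-NUC and admits no equivalent $1$-$\beta$ norm.}
\end{quote}

The purpose of this note is to prove the theorem more simply. We know of no
earlier proof other than that of \cite{KL}. No result of that paper is
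assumed, but several of its ideas are kept: the passage to blocks, the
exchange of nodes between two blocks, the cutting of an acceptable set at a
level, and the shape of the sequences that defeat an equivalent norm. There
are two changes. First, we expand the square of the norm and bound the cross
terms directly. This removes the analysis of near equality in $\ell^2$ and,
for $Y$, the comparison of three blocks. Second, both inductions in the
renorming arguments are replaced by the choice of one extremal number, in the
manner of R.\ C.\ James' proof that $\ell^1$ is not distortable \cite{J}.

Let $T$ be the tree of finite sequences of $0$'s and $1$'s, ordered by
extension, and write $|\vp|$ for the length of a node $\vp$. Put
\[ T_\vp=\{\psi\in T:\psi\geq\vp\},\qquad
   S_\vp=\{\vp,\ \vp0,\ \vp00,\ \dots\}. \]
We treat the two spaces together. The letter $Z$ stands for $X$ or $Y$, and
$C_\vp$ stands for $T_\vp$ if $Z=X$ and for $S_\vp$ if $Z=Y$. In both cases,
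if $|\psi|\geq|\vp|$, then $C_\psi$ is contained in $C_\vp$ or disjoint from
it. A set $A\subseteq T$ is \emph{$k$-good} if it is covered by the sets
$C_\vp$, $|\vp|=k$, and meets each of them at most once. It is \emph{good} if
it is $k$-good for some $k\geq0$. (In \cite{KL}, good sets are called
admissible for $X$ and acceptable for $Y$.) Write $A\ll A'$ if each node of
$A$ is shorter than each node of $A'$, and $x\ll y$ if $\supp x\ll\supp y$. A
\emph{chain} is a finite sequence $\A=(A_1\ll\dots\ll A_l)$ of nonempty good
sets. For $x$ in the space $c_{00}(T)$ of finitely supported real functions on
$T$, set
\[ A(x)=\sum_{\vp\in A}|x(\vp)|,\qquad
   \A x=(A_i(x))_{i=1}^l,\qquad
   \|x\|=\sup_{\A}\|\A x\|_2 , \]
where $\|\cdot\|_2$ is the Euclidean norm. Then $Z$ is the completion of
$(c_{00}(T),\|\cdot\|)$. The unit vectors $e_\vp$ form a normalized
$1$-unconditional basis of $Z$.

\medskip
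\noindent{\bf Remark.} These are the norms of \cite{KL}. As noted there, the
norm of $X$ gives an isomorphic copy of the space in \cite{Sch}.
\medskip

We have $\A(x+y)\leq\A x+\A y$ coordinatewise, with equality when the supports
are disjoint. Since subsets of good sets are good, chains for two successive
vectors can be restricted to their supports and then concatenated. Hence
\begin{equation}\label{lower}
\|x\|^2+\|y\|^2\leq\|x+y\|^2\qquad\text{if } x\ll y .
\end{equation}

Call a sequence $(x_n)$ in the unit ball \emph{standard} if $x_n=y+y_n$, where
$y,y_n\in c_{00}(T)$ and $y\ll y_m\ll y_n$ for all $m<n$. To verify
$2$-$\beta$ or $2$-NUC, it suffices to consider standard sequences and
finitely supported $x$. Indeed, any sequence $(x_n)$ in the unit ball has a
subsequence converging pointwise to a function $z$. The restriction $z_M$ of
$z$ to the nodes of length less than $M$ has norm at most $1$, and
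$\|z_L-z_M\|^2\leq\|z_L\|^2-\|z_M\|^2$ for $L>M$ by (\ref{lower}). So
$z\in Z$. Approximate $z$ by some $z_M$, approximate a subsequence of the
pointwise null sequence $(x_n-z)$ by successive blocks, and divide by a number
slightly larger than $1$. The result is a standard sequence, uniformly as
close as desired to a subsequence of $(x_n)$. Thus if $\delta$ works for
$\ep/2$ in the special case, then $\delta/2$ works for $\ep$ in general.

If a standard sequence is $\ep$-separated, then
$\ep\leq\|y_1\|+\|y_2\|\leq2(1-\|y\|^2)^{1/2}$ by (\ref{lower}), and so
\begin{equation}\label{gap}
\|y\|\leq1-\ep^2/8 .
\end{equation}

Next we describe the exchange of nodes. Fix $M\in\N$ and disjointly supported
$u,v\in c_{00}(T)$ which vanish at all nodes of length less than $M$. Let
\[ W=\bigcup_{|\vp|=M}C_\vp,\qquad
   d_M(u,v)=\sum_{|\vp|=M}
   \bigl|\,\|u\chi_{C_\vp}\|_\infty-\|v\chi_{C_\vp}\|_\infty\bigr| . \]
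For each $\vp$ of length $M$, choose $\vp^*\in C_\vp$ with
$|u(\vp^*)|=\|u\chi_{C_\vp}\|_\infty$. Suppose that a finite set $A$ meets
each of these sets $C_\vp$ at most once. Form $A^*$ by removing from $A$ all
nodes of $\supp v$ and, whenever a removed node lies in $C_\vp$ with
$|\vp|=M$, inserting $\vp^*$ in its place. A removed node $\psi\in C_\vp$ has
$u(\psi)=0$ and $|v(\psi)|\leq\|v\chi_{C_\vp}\|_\infty$. Therefore
\begin{equation}\label{exchange}
A^*(u)\geq A(u)+A(v\chi_W)-d_M(u,v).
\end{equation}

\begin{lem}\label{cross}
Let $M$, $u$, $v$ be as above, and let $x$ and $y$ be supported on nodes of
length less than $M$. Then every chain $\A$ satisfies
\[ \ip{\A x}{\A(y+u+v)}\leq\|x\|\bigl(\|y+u\|+d_M(u,v)\bigr). \]
\end{lem}

\begin{proof}
A member of $\A$ that misses $\supp x$ contributes nothing, so we may assume
that every member has a node of length less than $M$. Then $u$ and $v$ vanish
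on all members except possibly the last one, $A$. This set is $k$-good for
some $k<M$. Hence it meets each $C_\vp$, $|\vp|=M$, at most once, and
$A(v\chi_W)=A(v)$. The set $A^*$ is also $k$-good, since an inserted node lies
in the same $C_\sigma$, $|\sigma|=k$, as the node it replaces. Moreover, $A^*$
and $A$ have the same nodes of length less than $M$. So replacing $A$ by $A^*$
gives a chain $\A^*$, and (\ref{exchange}) yields
\[ \|\A(y+u+v)\|_2\leq\|\A^*(y+u)\|_2+d_M(u,v)\leq\|y+u\|+d_M(u,v). \]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{Xbeta}
The space $X$ is $2$-$\beta$.
\end{prop}

\begin{proof}
Let $x\in c_{00}(T)$ have norm at most $1$, and let $x_n=y+y_n$ be an
$\ep$-separated standard sequence. Put $\eta=\ep^2/16$, and take $M$ larger
than the length of every node in $\supp x\cup\supp y$. The vectors
$(\|y_n\chi_{T_\vp}\|_\infty)_{|\vp|=M}$ form a bounded sequence in
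$\R^{2^M}$. Hence there are $m<n$ such that $u=y_m$ and $v=y_n$ vanish at the
nodes of length less than $M$, and $d_M(u,v)<\eta$. Since
$x_m+x_n=y+(y+u+v)$, Lemma \ref{cross} gives, for every chain $\A$,
\[ \ip{\A x}{\A(x_m+x_n)}=\ip{\A x}{\A y}+\ip{\A x}{\A(y+u+v)}
   \leq\|y\|+1+\eta . \]
Expanding $\|\A x+\A(x_m+x_n)\|_2^2$ and using (\ref{gap}), we obtain
\[ \|x+x_m+x_n\|^2\leq1+4+2(\|y\|+1+\eta)\leq9-\ep^2/8 . \qedhere \]
\end{proof}

\noindent{\bf Remark.} This gives $\delta$ of order $\ep^2$. The choice made
in \cite{KL} is of order $\ep^4$.
\medskip

\begin{prop}\label{Ynuc}
The space $Y$ is $2$-NUC.
\end{prop}

\begin{proof}
A \emph{ray} is a set $S_\vp$ with $\vp$ empty or ending in $1$, and it
\emph{starts} at level $|\vp|$. The rays partition $T$, and finitely many
start at each level. A set is $k$-good exactly when its nodes have length at
least $k$ and lie on distinct rays, all starting at or before level $k$.

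Let $x_n=y+y_n$ be an $\ep$-separated standard sequence, and put
$\eta=\ep^4/1024<1$. After passing to a subsequence, no $y_n$ is zero and
$p(R)=\lim_n\|y_n\chi_R\|_\infty$ exists for every ray $R$. Given finitely
many rays and a large $n$, we can form a good set by taking on each of them a
node where $|y_n|$ is largest. Hence $\sum_Rp(R)\leq1$. Choose $M$, larger
than the length of every node in $\supp y$, so that the rays starting after
level $M$ contribute less than $\eta$ to this sum. Next choose $m$ so that
$u=y_m$ vanishes at the nodes of length less than $M$ and $d_M(u,y_n)<\eta$
for all $n>m$. Let $L$ be the greatest length of a node in $\supp u$. Finally
choose $n>m$ so that $v=y_n$ satisfies
\begin{equation}\label{late}
\sum_{R\text{ starts at a level in }(M,L]}\|v\chi_R\|_\infty<\eta .
\end{equation}

\medskip
\noindent\underline{Claim}. If a good set $A$ meets $\supp u$, then
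$A(u)+A(v)\leq\sqrt2\,\|u\|+2\eta$.
\medskip

Such a set is $k$-good for some $k\leq L$. The nodes of $A\cap\supp v$ outside
$W$ thus lie on distinct rays occurring in (\ref{late}). So (\ref{exchange})
gives $A(u)+A(v)\leq A^*(u)+2\eta$. Split $A^*$ into the set $A'$ of its nodes
of length less than $k$ and the remainder $A''$. The set $A'$ consists of
inserted nodes $\vp^*$ only, so it is $M$-good. The nodes of $A''$ lie on
distinct rays that meet $A$, so $A''$ is $k$-good. As $A'\ll A''$,
\[ A^*(u)=A'(u)+A''(u)\leq\sqrt2\,\bigl(A'(u)^2+A''(u)^2\bigr)^{1/2}
   \leq\sqrt2\,\|u\| , \]
which proves the claim.

Let $\A$ be a chain. Since $u\ll v$, at most one member of $\A$ meets both
$\supp u$ and $\supp v$. The claim, the inequality $ab\leq(a+b)^2/4$ and
(\ref{lower}) therefore give
\[ \ip{\A u}{\A v}\leq\tfrac14\bigl(\sqrt2\,\|u\|+2\eta\bigr)^2
   \leq\tfrac12\bigl(1-\|y\|^2\bigr)+3\eta . \]
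Now $\A x_m=\A y+\A u$ and $\A x_n=\A y+\A v$. By Lemma \ref{cross} with
$x=y$,
\begin{align*}
\ip{\A x_m}{\A x_n}&=\ip{\A y}{\A(y+u+v)}+\ip{\A u}{\A v}\\
&\leq\|y\|+\tfrac12\bigl(1-\|y\|^2\bigr)+4\eta
 =1-\tfrac12\bigl(1-\|y\|\bigr)^2+4\eta .
\end{align*}
Expanding $\|\A x_m+\A x_n\|_2^2$ and using (\ref{gap}), we obtain
\[ \|x_m+x_n\|^2\leq4-(1-\|y\|)^2+8\eta\leq4-\ep^4/128 . \qedhere \]
\end{proof}

We turn to equivalent norms. A \emph{row} is a nonempty finite sequence
$s=(s_1,\dots,s_l)$ of distinct nodes of equal length. For rows $s$ and $t$,
write $s\geq t$ if they have the same number of terms and $s_i\geq t_i$ in $T$
for every $i$. Let
\[ K(s)=\Bigl\{\frac1l\sum_{i=1}^le_{\psi_i}:
   \psi_i\in C_{s_i}\text{ for } 1\leq i\leq l\Bigr\}. \]
The support of a vector in $K(s)$ is good, so the vector has norm $1$. After
scaling, any equivalent norm on $Z$ satisfies
\begin{equation}\label{equiv}
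c\|x\|\leq\tn{x}\leq\|x\|\qquad(x\in Z)
\end{equation}
for some $c>0$.

\begin{prop}\label{extremal}
Let $\tn{\cdot}$ satisfy {\rm(\ref{equiv})}, and let $0<\delta<1$. There are a
number $r\in(0,2]$ and a row $t$ with the following properties.
\begin{enumerate}
\item[(a)] For every row $s\geq t$, some $x\in K(s)$ has $\tn{x}<r$.
\item[(b)] For every row $s$, there are rows $s',s''\geq s$ such that
\[ \tn{x'+x''}>2(1-\delta)r\qquad\text{and}\qquad\tn{x'-x''}\geq2c \]
for all $x'\in K(s')$ and $x''\in K(s'')$.
\end{enumerate}
\end{prop}

\begin{proof}
Define
\[ f(s)=\inf_{x\in K(s)}\tn{x},\qquad
   \lambda=\inf_t\,\sup_{s\geq t}f(s), \]
where $t$ ranges over all rows, with any number of terms. Then
$c\leq\lambda\leq1$, so there is $r\leq2$ with $(1-\delta)r<\lambda<r$. Any
$t$ with $\sup_{s\geq t}f(s)<r$ satisfies (a).

Given $s=(s_1,\dots,s_l)$, consider the doubled row
$(s_10,\dots,s_l0,s_11,\dots,s_l1)$. By the definition of $\lambda$, it has an
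extension $w$ with $f(w)>(1-\delta)r$. Let $s'$ and $s''$ be the first and
second halves of $w$. If $x'\in K(s')$ and $x''\in K(s'')$, then
$(x'+x'')/2\in K(w)$, which gives the first inequality in (b). The supports of
$x'$ and $x''$ are disjoint, so $\|x'-x''\|=\|x'+x''\|=2$, which gives the
second.
\end{proof}

\begin{thm}\label{Xno}
No equivalent norm on $X$ is $2$-NUC.
\end{thm}

\begin{proof}
Suppose that $\tn{\cdot}$ satisfies (\ref{equiv}) and is $2$-NUC. Let $\delta$
correspond to $\ep=c$, and take $r$ and $t$ from Proposition \ref{extremal}.
Starting with $t^0=t$, apply (b) to $t^{n-1}$ and call the two resulting rows
$s^n$ and $t^n$. By (a), there is $x_n\in K(s^n)$ with $\tn{x_n}<r$. If $m<n$,
then $s^n\geq t^m$, and since $C_\vp=T_\vp$, this implies $x_n\in K(t^m)$. So
(b) applies to the pair $x_m,x_n$. Thus $(x_n/r)$ is a $c$-separated sequence
in the unit ball of $\tn{\cdot}$, and the sum of any two distinct terms has
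norm greater than $2(1-\delta)$. This contradicts the choice of $\delta$.
\end{proof}

For $Y$, a single application of (b) is enough.

\begin{thm}\label{Yno}
No equivalent norm on $Y$ is $1$-$\beta$.
\end{thm}

\begin{proof}
Suppose that $\tn{\cdot}$ satisfies (\ref{equiv}) and is $1$-$\beta$. Let
$\delta$ correspond to $\ep=c/2$, take $r$ and $t$ from Proposition
\ref{extremal}, and apply (b) to $t$ to get $s'$ and $s''$. By (a), there is
$x\in K(s')$ with $\tn{x}<r$. Appending $j$ zeros to every node of $s''$ gives
a row $s\geq t$ with $K(s)\subseteq K(s'')$. As $j$ is arbitrary, (a) also
supplies $x_1\ll x_2\ll\cdots$ in $K(s'')$ with $\tn{x_n}<r$. For $m\neq n$ we
have $\tn{x_m-x_n}\geq c\|x_n\|=c$. Thus $x/r$ and the $(c/2)$-separated
sequence $(x_n/r)$ lie in the unit ball of $\tn{\cdot}$. By (b),
$\tn{x/r+x_n/r}>2(1-\delta)$ for every $n$, contrary to the choice of
$\delta$.
\end{proof}

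Propositions \ref{Xbeta} and \ref{Ynuc} and Theorems \ref{Xno} and \ref{Yno}
are the four assertions of the Kutzarova--Leung theorem. The arguments above
do not address the higher members of the two scales, which are the subject of
the question raised at the end of \cite{KL}.

\medskip
\noindent{\bf Problem} (Kutzarova and Leung). Let $k\geq3$. Does either of the
implications $(k-1)$-$\beta$ $\Rightarrow$ $k$-NUC $\Rightarrow$ $k$-$\beta$
reverse up to an equivalent norm?

\end{document}
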